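\documentclass[a4paper]{llncs}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Clear}{\textsc{clear}}
\newcommand{\Remove}{\textsc{remove}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}\ }
\newtheorem{observation}{Observation}

\begin{document}

\title{Triangle Contact Representations of Planar Graphs\\ on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the size of the coordinates needed to represent a planar graph by touching triangles. In a \emph{triangle contact representation}, each vertex is a triangle, and each edge is a point where a corner of one triangle rests on a side of another. De Fraysseix, Ossona de Mendez, and Rosenstiehl proved in 1994 that all plane graphs have such representations. Their construction fits on an integer grid of side $n^{O(n)}$, and to our knowledge no subexponential bound was known.

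We show that a polynomial grid suffices. For every fixed $\varepsilon>0$, every $n$-vertex plane graph has a triangle contact representation with all corners on a grid of size $O(n^{8+\varepsilon})\times O(n^{1+\varepsilon})$, and such a representation can be computed in $O(n^2)$ time. The height is optimal up to the factor $n^{\varepsilon}$. The proof expresses integrality as one divisibility condition per triangle. We construct a canonical ordering for which these conditions can be distributed among the triangles so that each triangle has to solve only three congruences, with coprime moduli of polynomial size.
\end{abstract}

\section{Introduction}

We ask how much numerical precision it takes to represent a planar graph by touching triangles. For drawings with points and line segments, the corresponding question has long been settled. Contact representations pose an additional difficulty. A straight-line drawing stays planar under small perturbations, so its coordinates can be rounded. A contact between a corner and a side is an exact collinearity, which rounding destroys, and a triangulation has $3n-6$ such contacts.

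To be precise, a \emph{triangle contact representation} (\emph{TC-representation}) of a plane graph $G$ assigns to every vertex $v$ a closed triangle $\Delta(v)$ of positive area, subject to the following rules. Triangles of non-adjacent vertices are disjoint. Triangles of adjacent vertices share exactly one point, which is a corner of one of them and an inner point of a side of the other. No point lies in three triangles. Finally, joining an interior point of each triangle to its contact points gives a drawing with the embedding of $G$. The representation is \emph{on a $W\times H$ grid} if all corners have integer coordinates and lie in an axis-parallel box of width $W$ and height $H$.

\runin{Straight-Line Drawings on a Grid.}
De Fraysseix, Pach, and Pollack~\cite{FPP90} and Schnyder~\cite{Sch90} showed that every $n$-vertex plane graph has a straight-line drawing on an $O(n)\times O(n)$ grid. Polynomial bounds have since been obtained for more demanding kinds of realization. Examples are strictly convex drawings of 3-connected plane graphs~\cite{BR06} and realizations of stacked polytopes~\cite{DS17}. In all these cases, the set of valid realizations is open.

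\runin{Contact Representations on a Grid.}
De Fraysseix, Ossona de Mendez, and Rosenstiehl~\cite{FOR94} proved that every plane graph has a TC-representation, and they related the representations of a triangulation to its Schnyder woods. Their theorem has been extended to primal-dual representations~\cite{GLP12} and, for 4-connected triangulations, to homothetic triangles, three of which may meet in a point~\cite{GLP19}. The construction in~\cite{FOR94} inserts the triangles one at a time, placing two corners of each new triangle on sides of earlier ones. Every insertion can multiply the denominators by a factor of order $n$, and clearing them gives a grid of side $n^{O(n)}$.

Small grids are known for other shapes. Plane graphs have contact representations on an $O(n)\times O(n)$ grid by T-shapes~\cite{FOR94} and by convex hexagons~\cite{DGHKK12}, and plane Laman graphs have such representations by L-shapes~\cite{KUV13}. These constructions use at most three directions for the sides. For triangles, fixing three directions does not help: with homothetic triangles, some planar graphs need integer coordinates of size $2^{\Omega(n)}$, even if the triangles may overlap~\cite{MLL13}; see also~\cite{GLP19}. To our knowledge, it has remained open whether arbitrary triangles allow a polynomial grid.

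\runin{Our Contribution and Outline.}
We answer this question in the affirmative. Every $n$-vertex plane graph has a TC-representation on an $O(n^{8+\varepsilon})\times O(n^{1+\varepsilon})$ grid (Theorem~\ref{thm:main}). Thus, $O(\log n)$ bits per coordinate suffice.

Section~\ref{sec:prelim} recalls canonical orderings. In Section~\ref{sec:fan}, we modify the construction of~\cite{FOR94} so that the triangles lean away from each other like the ribs of a fan. Each triangle then has one parameter that can be chosen freely in a large interval. All corners are grid points as soon as the height of every triangle divides the length of its base.

Section~\ref{sec:tools} collects two elementary facts from number theory, and Section~\ref{sec:algo} uses them to satisfy the divisibility conditions. The condition of a triangle is enforced by one of the two triangles between which its base is wedged, which we call its \emph{server}. A server with $k$ clients might need a parameter of size $n^{\Omega(k)}$, and $k$ cannot be bounded. We therefore construct a canonical ordering in which all but one of the clients of a server ask for one of only two residues. We then choose the heights so that those of the clients of any server have a polynomial least common multiple. The Chinese remainder theorem completes the construction. Section~\ref{sec:general} passes from triangulations to all plane graphs and shows that linear height is necessary.

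\smallskip
The proofs of the two number-theoretic lemmas are given in the Appendix.

\section{Definitions and Preliminaries}\label{sec:prelim}

\runin{Basics.}
All graphs are simple. In a \emph{plane triangulation}, every face, including the outer one, is bounded by a 3-cycle. We describe a non-horizontal line by the affine function $f$ such that $(f(t),t)$ lies on the line for all $t$. The coefficient of $t$ in $f$ is the \emph{drift} of the line. The line is \emph{integral} if both coefficients of $f$ are integers. In that case, each of its points with an integer y-coordinate is a grid point. Running times refer to a RAM with words of $O(\log n)$ bits.

\runin{Canonical Orderings.}
We use canonical orderings~\cite{FPP90} in their standard description by vertex deletions. Let $G$ be a plane triangulation with outer vertices $a,b,c$ in counter-clockwise order. We delete the vertices other than $a$ and $b$ one by one. As long as at least three vertices remain, the remaining graph will be internally triangulated and bounded by a simple cycle through the edge $ab$. The \emph{contour} is the path from $a$ to $b$ obtained from this cycle by omitting the edge $ab$. We read it from left to right. The first contour is $(a,c,b)$, and the last one is defined to be $(a,b)$.

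A contour vertex $v\ne a,b$ is \emph{free} if its only neighbors on the contour are its predecessor and its successor. Only free vertices may be deleted, and deleting any free vertex preserves the above structure. When $v$ is deleted, its predecessor $\ell(v)$ and its successor $r(v)$ are called the \emph{supports} of $v$. In the new contour, $v$ is replaced by the possibly empty path of its other remaining neighbors, none of which was on the contour before. We say that $v$ \emph{covers} each such neighbor $u$, and we write $\cov(u)=v$. Thus $\cov(u)$ is defined for every inner vertex $u$. Every edge other than $ab$ joins some vertex to one of its supports or to a vertex that it covers.

Let $v_n=c,v_{n-1},\dots,v_3$ be the vertices in the order of deletion, and let $v_1=a$ and $v_2=b$. Then $v_1,\dots,v_n$ is a \emph{canonical ordering}. The words \emph{precede} and \emph{follow} always refer to this ordering. We write $P_k$ for the contour at the time when $v_1,\dots,v_k$ remain. All remaining edges lie in the closed disk bounded by the outer cycle, which gives the following.

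\begin{observation}\label{obs:cross}
If distinct vertices $u_1,u_2,u_3,u_4$ appear in this order on a contour, then $u_1u_3$ and $u_2u_4$ are not both edges.
\end{observation}

\section{Fan Representations of Plane Triangulations}\label{sec:fan}

Fix a plane triangulation $G=(V,E)$ and a canonical ordering. As in~\cite{FOR94}, the triangle of an inner vertex $v$ has a horizontal base that is wedged between the triangles of its supports, and its apex lies on the base of $\Delta(\cov(v))$. As in the right-triangle representations of Angelini et al.~\cite{ACCDR19}, the y-coordinates of the bases are given by a labeling that need not consist of consecutive integers. We add a second parameter per vertex, the drift of the right side.

A \emph{labeling} is a map $y\colon V\to\mathbb Z$ with $y(a)=-1$ and $0=y(b)<y(v_3)<\dots<y(v_n)$. Given a labeling, let $H=y(v_n)+1$. The \emph{height} of an inner vertex $v$ is
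\[
h(v)=y(\cov(v))-y(v),
\]
and we set $h(v_n)=1$. A \emph{fan} is a map $\rho\colon V\to\mathbb Z$ with $\rho(a)=0$ and
\[
\rho(\ell(v))<\rho(v)<\rho(r(v))\qquad\text{for all } v\neq a,b.
\]

From $y$ and $\rho$ we define lines $L_v$ and $R_v$, which carry the left and the right side of $\Delta(v)$. The drift of $L_v$ is denoted by $\lambda(v)$. Let $\Delta(a)$ have corners $(-1,-1)$, $(0,-1)$, $(0,H)$, and let $\Delta(b)$ have corners $(0,0)$, $(1,0)$, $(\rho(b)H,H)$. Accordingly, $R_a(t)=0$, $L_b(t)=\rho(b)\,t$, and $\lambda(b)=\rho(b)$. For $v=v_3,\dots,v_n$ in this order, define
\begin{align}
w(v)&=L_{r(v)}(y(v))-R_{\ell(v)}(y(v)), &
\lambda(v)&=\rho(v)+\frac{w(v)}{h(v)},\label{eq:width}\\
L_v(t)&=R_{\ell(v)}(y(v))+\lambda(v)\,(t-y(v)), &
R_v(t)&=L_{r(v)}(y(v))+\rho(v)\,(t-y(v)).\label{eq:lines}
\end{align}
The difference $R_v-L_v$ equals $w(v)$ at $y(v)$ and vanishes at $y(v)+h(v)$. Let $\Delta(v)$ be the triangle bounded by $L_v$, $R_v$, and the horizontal line at $y(v)$.

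Two consecutive vertices $(u,u')$ of a contour form a pair $(a,b)$, $(\ell(v),v)$, or $(v,r(v))$. In each case, $R_u$ and $L_{u'}$ meet at the larger of the two labels. Hence
\begin{equation}\label{eq:gap}
L_{u'}(t)-R_u(t)=\bigl(\lambda(u')-\rho(u)\bigr)\cdot\bigl(t-\max\{y(u),y(u')\}\bigr).
\end{equation}

\begin{lemma}\label{lem:fan}
For every labeling $y$ and every fan $\rho$, the triangles $\Delta(v)$ form a TC-representation of $G$ inside the box $[-1,\rho(b)H]\times[-1,H]$. If all lines in~\eqref{eq:lines} are integral, then all corners are grid points.
\end{lemma}

\begin{proof}
We first show by induction on $k\ge2$ that $w(v_i)>0$ for $3\le i\le k$, and that
\begin{equation}\label{eq:positive}
R_u(t)<L_{u'}(t)\qquad\text{for all consecutive $u,u'$ on $P_k$ and all } t>y(v_k).
\end{equation}
For a given $k$, the first statement implies the second. Indeed, it yields $\lambda(u')\geq\rho(u')$, the fan property yields $\rho(u')>\rho(u)$, and~\eqref{eq:gap} applies. For $k=2$ the first statement is void. Now let $v=v_{k+1}$, and let $\ell(v)=u_0,u_1,\dots,u_j=r(v)$ be its neighbors on $P_k$. For $0<i<j$, the vertex $u_i$ is covered by $v$, so $L_{u_i}$ and $R_{u_i}$ agree at $y(v)$. Therefore
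\[
w(v)=\sum_{i=0}^{j-1}\bigl(L_{u_{i+1}}(y(v))-R_{u_i}(y(v))\bigr)>0,
\]
which completes the induction. In particular, all triangles have positive area.

Next we determine the intersections of the triangles on each horizontal line. At y-coordinates $t\le0$, only $\Delta(a)$ and $\Delta(b)$ are present. They share just the point $(0,0)$, which is a corner of $\Delta(b)$ and an inner point of a side of $\Delta(a)$.

Let $y(v_k)<t\le y(v_{k+1})$ with $2\le k\le n$, where $y(v_{n+1})$ stands for $H$. Among $\Delta(v_1),\dots,\Delta(v_k)$, the horizontal line at $t$ meets exactly the triangles of the vertices of $P_k$. By~\eqref{eq:positive}, it meets them in pairwise disjoint intervals, which appear in the order of $P_k$. It meets a further triangle only if $k<n$ and $t=y(v)$ for $v=v_{k+1}$, and then it contains the base of $\Delta(v)$. This base runs from the right end of the interval of $\ell(v)$ to the left end of the interval of $r(v)$. Both supports lie on $P_{k+1}$, so their triangles extend strictly above and below $t$. Hence the two base corners are inner points of sides. The intervals in between are single points, namely the apices of the vertices covered by $v$, and they are inner points of the base.

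Thus the contacts are exactly the edges of $G$, each has the required form, and no point lies in three triangles. The triangles of the inner vertices lie in the region enclosed by $\Delta(a)$, $\Delta(b)$, and $\Delta(v_n)$. The embedding of a triangulation is determined by its oriented outer face, so we obtain the embedding of $G$. All triangles other than $\Delta(a)$ and $\Delta(b)$ lie between $R_a$ and $L_b$, which gives the box. Finally, the corners of $\Delta(a)$ and $\Delta(b)$ are grid points, and every other corner has an integer y-coordinate and lies on a line from~\eqref{eq:lines}.
\qed
\end{proof}

By~\eqref{eq:width} and~\eqref{eq:lines}, all lines are integral if $h(v)$ divides $w(v)$ for every $v\neq a,b$. It remains to achieve this with polynomially bounded $y$ and $\rho$.

\section{Arithmetic Tools}\label{sec:tools}

We need two lemmas. The first provides two coprime supplies of heights. Each is dense on a logarithmic scale, and yet its subsets have small least common multiples. For an integer $J\geq 0$, let
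\[
A_L=\{2^i5^j : i\ge0,\ 0\le j\le J\}\qquad\text{and}\qquad A_R=\{3^i7^j : i\ge0,\ 0\le j\le J\}.
\]

\begin{lemma}\label{lem:dense}
For every $\gamma>0$ there is a $J$ such that the following hold.
\begin{enumerate}
\item For every real $t\ge 7^J$, the interval $[t,2^\gamma t]$ contains an element of $A_L$ and an element of $A_R$.
\item For every $H\geq 1$, the least common multiple of $A_L\cap[1,H]$ is at most $5^JH$, and that of $A_R\cap[1,H]$ is at most $7^JH$.
\end{enumerate}
\end{lemma}

The second lemma is a form of the sieve of Eratosthenes and Legendre.

\begin{lemma}\label{lem:sieve}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $\alpha,\beta$ be integers and let $m_1,m_2$ be positive integers with $m_2$ odd. Then every set of more than $C_\eta(m_1m_2)^\eta$ consecutive integers contains an integer $o$ with $\gcd(\alpha-o,m_1)=\gcd(\beta-o,m_2)=1$.
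\end{lemma}

\section{A Drawing Algorithm}\label{sec:algo}

This section establishes the result for triangulations.

\begin{theorem}\label{thm:triang}
Fix $\varepsilon>0$. Every $n$-vertex plane triangulation has a TC-representation on an $O(n^{8+\varepsilon})\times O(n^{1+\varepsilon})$ grid, which can be computed in $O(n^2)$ time.
\end{theorem}

We choose the three ingredients of Lemma~\ref{lem:fan} in turn: the canonical ordering (Section~\ref{sec:order}), the labeling (Section~\ref{sec:label}), and the fan (Section~\ref{sec:drift}). We may assume that $\varepsilon\le1$. Throughout, $\gamma=\varepsilon/14$, and $J$ is the constant that Lemma~\ref{lem:dense} provides for $\gamma$.

\subsection{Choosing the Canonical Ordering}\label{sec:order}

The base length $w(v)$ is determined once both supports of $v$ have been drawn. The support that is drawn last, which is the one deleted first, will be responsible for $v$. To keep a vertex from accumulating unrelated responsibilities, we start working towards its deletion as soon as it receives one.

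We use two mutually recursive procedures. In $\Remove(q)$, the argument is a contour vertex other than $a$ and $b$. In $\Clear(u,u')$, the arguments are contour vertices that are adjacent in $G$, with $u$ to the left of $u'$. The word ``between'' always means strictly between on the current contour.

\begin{quote}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
$\Remove(q)$:\\
\>let $p$ and $p'$ be the leftmost and the rightmost neighbor of $q$ on the contour\\
\>$\Clear(p,q)$; \ $\Clear(q,p')$; \ delete $q$\\[1ex]
$\Clear(u,u')$:\\
\>\textbf{while} some vertex lies between $u$ and $u'$ \textbf{do} \qquad(each iteration is a \emph{round})\\
\>\>let $v$ be any vertex between $u$ and $u'$; \ $\Remove(v)$\\
\>\>\textbf{while} $(\ell(v),r(v))\ne(u,u')$ \textbf{do}\\
\>\>\>$v\gets\nxt(v)$; \ $\Remove(v)$
\end{tabbing}
\end{quote}

Here $\nxt(v)$ is evaluated immediately after the deletion of $v$. It is $r(v)$ if $\ell(v)$ has a neighbor on the contour strictly to the right of $r(v)$, and it is $\ell(v)$ otherwise.

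\begin{lemma}\label{lem:clear}
Every call $\Clear(u,u')$ terminates, and afterwards $u$ and $u'$ are consecutive on the contour. Every vertex deleted during the call is, at the time of its deletion, free and between $u$ and $u'$. Moreover, a call $\Remove(\nxt(v))$ does not delete the other support of $v$.
\end{lemma}

\begin{proof}
If $u$ and $u'$ are consecutive, there is nothing to show. Otherwise, the edge $uu'$ and the contour from $u$ to $u'$ form a cycle. We use induction on the number of vertices, other than $u$ and $u'$, on or inside this cycle.

Consider a call $\Remove(q)$ with $q$ between $u$ and $u'$. By Observation~\ref{obs:cross}, the vertices $p$ and $p'$ lie on the part of the contour from $u$ to $u'$. So the inductive hypothesis applies to $\Clear(p,q)$ and $\Clear(q,p')$. After these two calls, the contour is unchanged up to $p$ and from $p'$ on, and $p,q,p'$ are consecutive. Hence $q$ is free, and it is deleted with $\ell(q)=p$ and $r(q)=p'$. All vertices deleted by $\Remove(q)$ are between $p$ and $p'$.

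Now suppose that $v$ has just been deleted in this way, and that its supports $s=\ell(v)$ and $s'=r(v)$ satisfy $(s,s')\ne(u,u')$. We check that $\nxt(v)$ lies between $u$ and $u'$, and that its removal spares the other support.

Assume first that $s$ has a contour neighbor $x$ strictly to the right of $s'$, so $\nxt(v)=s'$. If $s'=u'$, then $s\ne u$, and the edges $uu'$ and $sx$ contradict Observation~\ref{obs:cross}. So $s'$ lies between $u$ and $u'$. By the same observation, the edge $sx$ rules out a contour neighbor of $s'$ strictly to the left of $s$. Hence $\Remove(s')$ does not delete $s$.

Assume now that $s$ has no such neighbor, so $\nxt(v)=s$. If $s=u$, then $s'\neq u'$, and $u'$ would be such a neighbor. So $s$ lies between $u$ and $u'$. By the assumption, $\Remove(s)$ does not delete $s'$.

Thus every call of $\Remove$ made by $\Clear(u,u')$ has its argument between $u$ and $u'$. Each deletes at least one vertex, so both loops terminate.
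\qed
\end{proof}

We run $\Clear(a,b)$ on $G$. By Lemma~\ref{lem:clear}, this produces a canonical ordering, which we fix from now on.

\runin{Servers and Clients.}
Every vertex $v\ne a,b$ is the argument of exactly one call of $\Remove$. This call is made directly by some round of some call $\Clear(u,u')$. If it is the last call made by this round, then $v$ is the \emph{terminal} of the round, and its supports are $u$ and $u'$. We make $v$ a \emph{client} of one of its supports, called its \emph{server}, as follows.
\begin{itemize}
\item If $v$ is not a terminal, then it is a \emph{special client} of $\nxt(v)$.
\item The terminals of the rounds of the first call of $\Clear$ in $\Remove(q)$ are the \emph{left clients} of $q$. Their supports are $\ell(q)$ and $q$.
\item The terminals of the rounds of the second call of $\Clear$ in $\Remove(q)$ are the \emph{right clients} of $q$. Their supports are $q$ and $r(q)$.
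\item The terminals of the rounds of the initial call $\Clear(a,b)$ are the \emph{left clients} of $b$. Their supports are $a$ and $b$.
\end{itemize}

The \emph{block} $B(z)$ of a terminal $z$ is the set of all vertices deleted during its round, including those deleted in recursive calls. It is an interval of the canonical ordering that starts with $z$. Any two blocks are disjoint or nested. Let $D(q)$ be the set of vertices deleted during $\Remove(q)$, and let $D(b)=V\setminus\{a,b\}$.

In the manner of a heavy-path decomposition~\cite{ST83}, we call a left or right client $z$ of $q$ \emph{light} if its round is not the first round of its call of $\Clear$, and $|B(z)|\le|D(q)|/2$. All other clients, including the special ones, are \emph{heavy}. Note that $v_n$ is a heavy left client of $b$ and lies in no block of a light vertex.

\begin{lemma}\label{lem:clients}
The canonical ordering has the following properties.
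\begin{enumerate}
\item Every vertex has at most one special client and at most four heavy clients.
\item If $v$ is the special client of $q$, then $q$ is an inner vertex, the other support of $v$ precedes $q$, and $\cov(q)$ follows $v$.
\item If $z=v_k$ is light and $\cov(z)=v_m$, then $v_k,\dots,v_{m-1}\in B(z)$.
\item Every vertex lies in the blocks of at most $\log_2 n$ light vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A special client of $q$ is the argument of the call of $\Remove$ that the same round makes just before $\Remove(q)$, so it is unique. The blocks of the left and right clients of $q$ are disjoint subsets of $D(q)$, so at most one of them has more than $|D(q)|/2$ vertices. At most two of them belong to first rounds.

(2) The vertex $q$ is deleted after $v$, so $q\notin\{a,b,v_n\}$. By Lemma~\ref{lem:clear}, the other support of $v$ is still present when $q$ is deleted. Since $q$ is on the contour just before $v$ is deleted, $\cov(q)$ was deleted before $v$.

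(3) Let $z$ be the terminal of a round of $\Clear(u,u')$, and let $z'$ be the terminal of the previous round. Just before its deletion, $z'$ is the only vertex between $u$ and $u'$. Later $z$ lies between $u$ and $u'$, and contour vertices never change their relative order. So $z$ enters the contour at or after the deletion of $z'$. Hence $v_{m-1},\dots,v_k$ are all deleted after $z'$ and no later than $z$, that is, during the round of $z$.

(4) The blocks containing a given vertex form a chain. Let $z$ be a light client of $q$. Then $|B(z)|\le n/2$. If $B(z)\subsetneq B(\tilde z)$, then the whole call $\Remove(q)$ takes place during the round of $\tilde z$. Thus $D(q)\subseteq B(\tilde z)$, and $|B(z)|\le|B(\tilde z)|/2$.
\qed
\end{proof}

\subsection{Choosing the Labeling}\label{sec:label}

We call a labeling $y$ \emph{admissible} if it satisfies the following conditions.
\begin{description}
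\item[(A1)] The height of every light left client is in $A_L$, and the height of every light right client is in $A_R$.
\item[(A2)] The heights of the heavy clients of any one vertex are coprime to each other and to $210=2\cdot3\cdot5\cdot7$.
\item[(A3)] If $v$ is the special client of $q$, then $h(v)$ is coprime to $y(v)-y(q)$.
\end{description}

\begin{lemma}\label{lem:label}
There is an admissible labeling with $H=O(n^{1+2\gamma})$.
\end{lemma}

\begin{proof}
Let $\eta=\gamma/20$, and let $g$ be the least integer that exceeds $n^\gamma$, $7^J$, and $(2C_\eta)^4$. Then $g=O(n^\gamma)$. We first reserve a slot of $g$ consecutive integers for every vertex, and then choose the label within the slot.

\runin{The slots.}
We define distances $d_k\ge g$ for $k=n-1,\dots,3$, in this order. If $v_k$ is heavy, let $d_k=g$. If $v_k$ is light and $\cov(v_k)=v_m$, let $T=g+d_{k+1}+\dots+d_{m-1}$. By Lemma~\ref{lem:dense}, there is a number $T'\in[T,2^\gamma T]$ that lies in $A_L$ if $v_k$ is a left client, and in $A_R$ if it is a right client. We set $d_k=g+T'-T$, so that
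\begin{equation}\label{eq:slot}
d_k+\dots+d_{m-1}=T'.
\end{equation}

For a set $X$ of inner vertices, write $d(X)=\sum_{v_i\in X}d_i$. Let $z=v_k$ be light. Lemma~\ref{lem:clients}(3) gives $T\le g+d(B(z)\setminus\{z\})$, and hence
\[
d(B(z))\le 2^\gamma\bigl(g+d(B(z)\setminus\{z\})\bigr).
\]
The set $B(z)\setminus\{z\}$ is a disjoint union of blocks of light vertices and of single heavy vertices. By induction, $d(B(z))\le 2^{\gamma j}g\,|B(z)|$, where $j$ is the number of members of a longest chain of blocks of light vertices contained in $B(z)$, counting $B(z)$ itself. The set of all inner vertices is a disjoint union of the same kind. So Lemma~\ref{lem:clients}(4) yields
\[
d_3+\dots+d_{n-1}\le n^\gamma g\,(n-3).
\]

Let $s(v_3)=1$ and $s(v_{k+1})=s(v_k)+d_k$. We will set $y(v)=s(v)+o(v)$ for $v\neq a,b$, with an \emph{offset} $o(v)\in\{0,\dots,g-1\}$. Since $d_k\ge g$, every choice of offsets gives a labeling. It satisfies $H\le \bar H$, where $\bar H=g\,n^{1+\gamma}=O(n^{1+2\gamma})$.

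\runin{The offsets.}
We set $o(v_n)=0$ and process $v=v_{n-1},\dots,v_3$ in this order. When we reach $v$, the label of $\cov(v)$ is known. If $v$ is light, we set $o(v)=o(\cov(v))$. By~\eqref{eq:slot}, this ensures (A1). If $v$ is heavy, we choose $o(v)$ subject to three requirements.
\begin{description}
\item[(i)] The height $h(v)$ is coprime to $210$ and to the heights of the already processed heavy clients of the server of~$v$.
\item[(ii)] If $v$ is the special client of a light vertex $q$, then $h(v)$ is coprime to $y(\cov(v))-y(q)$.
\item[(iii)] If $v$ has a special client $v'$, then $y(v')-y(v)$ is coprime to $h(v')$.
\end{description}
In (ii), the vertex $q$ has not been processed yet. However, $\cov(q)$ has been, by Lemma~\ref{lem:clients}(2). So $y(q)=s(q)+o(\cov(q))$ is already determined, and $y(\cov(v))-y(q)$ is a known positive integer. In (iii), the vertex $v'$ follows $v$, so its label and its height are known.

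Requirements (i) and (ii) together say that $\gcd(\alpha-o(v),m_1)=1$, where $\alpha=y(\cov(v))-s(v)$. Here $m_1$ is the product of $210$, at most three heights, and possibly the number in (ii), so $m_1\le210\bar H^4$. Requirement (iii) says that $\gcd(\beta-o(v),m_2)=1$, where $\beta=y(v')-s(v)$ and $m_2=h(v')\le\bar H$. The number $m_2$ is odd, because $v'$ is heavy and satisfies (i). If $v$ has no special client, we take $m_2=1$. Since $\bar H\le gn^2$ and $n^\gamma<g$, we have
\[
C_\eta(m_1m_2)^\eta\le C_\eta\,(210\,g^5n^{10})^{\gamma/20}\le 2C_\eta\,g^{1/4}n^{\gamma/2}\le2C_\eta\,g^{3/4}<g.
\]
Thus Lemma~\ref{lem:sieve} provides a suitable offset.

Condition (A2) follows from (i) and from $h(v_n)=1$. For (A3), let $v$ be the special client of $q$. If $q$ is heavy, then (A3) is requirement (iii) for $q$. If $q$ is light, then it follows from requirement (ii) for $v$, because $y(v)\equiv y(\cov(v))\pmod{h(v)}$.
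\qed
\end{proof}

\subsection{Choosing the Fan}\label{sec:drift}

Fix an admissible labeling. For a vertex $q$, let $M(q)$ be the least common multiple of the heights of its clients, where the empty set has least common multiple $1$. Let $M=\max_q M(q)$. All heights are at most $H$. So Lemma~\ref{lem:clients}(1), condition (A1), and Lemma~\ref{lem:dense}(2) give
\begin{equation}\label{eq:M}
M\le H^4\cdot5^JH\cdot7^JH=35^JH^6.
\end{equation}

\begin{lemma}\label{lem:drift}
There is a fan $\rho$ with $\rho(b)<nM$ for which all lines in~\eqref{eq:lines} are integral.
\end{lemma}

\begin{proof}
Start with the list $(a,b)$ and insert each of $v=v_3,\dots,v_n$ immediately after $\ell(v)$. By induction, every contour is a subsequence of the list. Let $\rk(v)\in\{0,\dots,n-1\}$ be the final position of $v$. Then $\rk(a)=0$ and $\rk(\ell(v))<\rk(v)<\rk(r(v))$ for all $v\neq a,b$. We set $\rho(a)=0$ and choose every other $\rho(q)$ in the \emph{window}
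\[
\{\rk(q)M,\ \rk(q)M+1,\ \dots,\ \rk(q)M+M-1\}.
\]
Every such choice is a fan with $\rho(b)<nM$.

We process $q=v_2,\dots,v_n$ in this order and maintain two properties: the lines of all processed vertices are integral, and $h(v)$ divides $w(v)$ for every client $v$ of a processed vertex. The second property is meaningful because the other support of a client always precedes its server. So $w(v)$ is determined once the server of $v$ has been processed.

For $q=b$, we choose a multiple of $M(b)$ in the window. Every client $v$ of $b$ has $w(v)=\rho(b)\,y(v)$, which is then divisible by $h(v)$.

Now let $q\ne a,b$. The server of $q$ has been processed, so $\kappa=w(q)/h(q)$ is an integer. Hence $L_q$ and $R_q$ are integral for every integer $\rho(q)$, and $\lambda(q)=\rho(q)+\kappa$. We impose one congruence for each kind of client.

Let $m_L$ be the least common multiple of the heights of the left clients of $q$. By~\eqref{eq:gap}, a left client $v$ has $w(v)=(\rho(q)+\kappa-\rho(\ell(q)))\,(y(v)-y(q))$. So all left clients are satisfied if
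\begin{equation}\label{eq:left}
\rho(q)\equiv\rho(\ell(q))-\kappa\pmod{m_L}.
\end{equation}
Define $m_R$ in the same way for the right clients. A right client $v$ has $w(v)=(\lambda(r(q))-\rho(q))\,(y(v)-y(q))$. So all right clients are satisfied if
\begin{equation}\label{eq:right}
\rho(q)\equiv\lambda(r(q))\pmod{m_R}.
\end{equation}
Suppose that $q$ has a special client $v$, and let $m_S=h(v)$. By Lemma~\ref{lem:clients}(2), the relevant line of the other support of $v$ is already fixed and integral. By~\eqref{eq:width} and~\eqref{eq:lines},
\[
w(v)=K\pm\rho(q)\,(y(v)-y(q))
\]
for an integer $K$ that does not depend on $\rho(q)$. The sign is $+$ if $q=r(v)$ and $-$ if $q=\ell(v)$. By (A3), the factor $y(v)-y(q)$ is invertible modulo $m_S$. So $v$ is satisfied if
\begin{equation}\label{eq:special}
\rho(q)\equiv\mp K\,(y(v)-y(q))^{-1}\pmod{m_S}.
\end{equation}
If $q$ has no special client, we let $m_S=1$ and omit~\eqref{eq:special}.

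Light left clients contribute only the primes $2$ and $5$ to these moduli, and light right clients contribute only $3$ and $7$. Together with (A2), this shows that $m_L$, $m_R$, and $m_S$ are pairwise coprime. Their product is therefore $M(q)\le M$. By the Chinese remainder theorem, the window of $q$ contains a common solution of~\eqref{eq:left}, \eqref{eq:right}, and~\eqref{eq:special}.
\qed
\end{proof}

We can now assemble the three choices.

\runin{Proof of Theorem~\ref{thm:triang}.}
Take the canonical ordering of Section~\ref{sec:order}, the labeling of Lemma~\ref{lem:label}, and the fan of Lemma~\ref{lem:drift}. By Lemma~\ref{lem:fan}, they define a TC-representation of $G$ whose corners are grid points. Its height is $H+1=O(n^{1+2\gamma})$. By~\eqref{eq:M}, its width is at most
\[
nMH+1=O(nH^7)=O(n^{8+14\gamma})=O(n^{8+\varepsilon}).
\]

All numbers in the construction have $O(\log n)$ bits. Computing the ordering takes $O(n)$ procedure calls and evaluations of $\nxt$. Each needs $O(n)$ time apart from its recursive calls. Each distance $d_k$ is found in $O(n)$ time. Each offset is found by testing at most $g=O(n^\gamma)$ candidates with Euclid's algorithm. The fan requires $O(n)$ further runs of Euclid's algorithm. The total time is $O(n^2)$.
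\qed

\medskip
Without separating triangles, the same construction gives a narrower grid.

\begin{corollary}
Fix $\varepsilon>0$. Every 4-connected plane triangulation with $n$ vertices has a TC-representation on an $O(n^{5+\varepsilon})\times O(n^{1+\varepsilon})$ grid.
\end{corollary}

\begin{proof}
Suppose that a round of $\Clear(u,u')$ with terminal $z$ is not the last round of this call. Then $z$ covers some vertex, which lies inside the 3-cycle $uu'z$. By 4-connectivity, this cycle bounds the outer face. Hence the initial call has at most two rounds, and every other call of $\Clear$ has at most one. So every vertex has at most three clients, and $M\le H^3$. The width is thus $O(nH^4)$.
\qed
\end{proof}

\section{General Plane Graphs}\label{sec:general}

Removing triangles from a TC-representation gives a representation of an induced subgraph. This extends Theorem~\ref{thm:triang} to all plane graphs.

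\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. Every $n$-vertex plane graph has a TC-representation on an $O(n^{8+\varepsilon})\times O(n^{1+\varepsilon})$ grid, which can be computed in $O(n^2)$ time.
\end{theorem}

\begin{proof}
We may assume that $n\ge3$. Add edges to the given graph $G$ until it is a plane triangulation, and subdivide every added edge once. Every face is now bounded by a simple cycle. Insert a new vertex into each face and join it to all vertices of that face. The result is a plane triangulation with at most $n+(3n-6)+(2n-4)<6n$ vertices, and it contains $G$ as an induced plane subgraph. Apply Theorem~\ref{thm:triang} and discard the triangles of the new vertices.
\qed
\end{proof}

The usual nested-triangles argument shows that the height cannot be improved by more than a factor of $O(n^\varepsilon)$.

\begin{proposition}
For every $n=3k$, there is an $n$-vertex plane triangulation all of whose TC-representations with integer corners have width and height at least $k-1$.
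\end{proposition}

\begin{proof}
Take disjoint nested 3-cycles $C_1,\dots,C_k$, with $C_1$ outermost, and triangulate the regions between consecutive cycles. In a TC-representation, let $U_i$ be the union of the triangles of $C_i$. The induced drawing of $C_i$ is a closed curve in $U_i$ that encloses the vertices of $C_{i+2}$. Since $U_{i+2}$ is connected and disjoint from $U_i$, it lies in the open region bounded by this curve. Hence the bounding box of $U_{i+2}$ lies in the interior of the bounding box of $U_i$. Both boxes have integer corners, so their widths differ by at least $2$, and so do their heights. Thus $U_1$ has width and height at least $2\lfloor(k-1)/2\rfloor+1\ge k-1$.
\qed
\end{proof}

\section{Conclusions and Open Problems}

Every plane graph has a triangle contact representation on a grid of polynomial size and almost linear height. The worst-case area lies between $\Omega(n^2)$ and $O(n^{9+\varepsilon})$, and we do not know the right exponent. Most of our width comes from the six factors of $H$ in~\eqref{eq:M}.

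Our construction uses two kinds of freedom. First, the triangles may be strongly sheared. It remains open whether a polynomial grid suffices for isosceles triangles with horizontal bases, or for right triangles with axis-parallel legs. Second, we choose the canonical ordering, and with it the Schnyder wood. We do not know whether every prescribed Schnyder wood can be realized on a polynomial grid. The analogous question for the primal-dual representations of 3-connected plane graphs~\cite{GLP12} is not covered by our method either. There, sides of different triangles can be forced to be collinear, which removes some of the free drifts.

\begin{thebibliography}{99}

\bibitem{ACCDR19}
P.~Angelini, S.~Chaplick, S.~Cornelsen, G.~Da~Lozzo, and V.~Roselli.
Morphing contact representations of graphs.
In \emph{Proc.\ SoCG 2019}. arXiv:1903.07595.

\bibitem{BR06}
I.~B\'ar\'any and G.~Rote.
Strictly convex drawings of planar graphs.
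\emph{Documenta Math.}, 11:369--391, 2006.

\bibitem{DS17}
E.~D. Demaine and A.~Schulz.
Embedding stacked polytopes on a polynomial-size grid.
\emph{Discrete Comput.\ Geom.}, 57:782--809, 2017.

\bibitem{DGHKK12}
C.~A. Duncan, E.~R. Gansner, Y.~F. Hu, M.~Kaufmann, and S.~G. Kobourov.
Optimal polygonal representation of planar graphs.
\emph{Algorithmica}, 63:672--691, 2012.

\bibitem{FOR94}
H.~de~Fraysseix, P.~Ossona~de~Mendez, and P.~Rosenstiehl.
On triangle contact graphs.
\emph{Combin.\ Probab.\ Comput.}, 3:233--246, 1994.

\bibitem{FPP90}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10:41--51, 1990.

\bibitem{GLP12}
D.~Gon\c{c}alves, B.~L\'ev\^eque, and A.~Pinlou.
Triangle contact representations and duality.
\emph{Discrete Comput.\ Geom.}, 48:239--254, 2012.

\bibitem{GLP19}
D.~Gon\c{c}alves, B.~L\'ev\^eque, and A.~Pinlou.
Homothetic triangle representations of planar graphs.
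\emph{J.\ Graph Algorithms Appl.}, 23(4):745--753, 2019.

\bibitem{KUV13}
S.~G. Kobourov, T.~Ueckerdt, and K.~Verbeek.
Combinatorial and geometric properties of planar Laman graphs.
In \emph{Proc.\ SODA 2013}, pages 1668--1678.

\bibitem{MLL13}
T.~M\"uller, E.~J. van Leeuwen, and J.~van Leeuwen.
Integer representations of convex polygon intersection graphs.
\emph{SIAM J.\ Discrete Math.}, 27:205--231, 2013.

\bibitem{Sch90}
W.~Schnyder.
Embedding planar graphs on the grid.
In \emph{Proc.\ SODA 1990}, pages 138--148.

\bibitem{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J.\ Comput.\ System Sci.}, 26:362--391, 1983.

\end{thebibliography}

\appendix
\section{Appendix}

\runin{Proof of Lemma~\ref{lem:dense}.}
Since $\log_25$ is irrational, its non-negative multiples are dense modulo $1$. So for all sufficiently large $J$, every real interval of length $\gamma$ contains a number $i+j\log_25$ with $i\in\mathbb Z$ and $0\le j\le J$. Applying this to $[\log_2t,\log_2t+\gamma]$ gives $2^i5^j\in[t,2^\gamma t]$. If $t\ge7^J$, then $2^i\ge t/5^j\ge1$, so $i\ge0$ and the number lies in $A_L$. The argument for $A_R$ is the same, with the irrational number $\log_37$ and intervals of length $\gamma\log_32$.

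For the second statement, every element of $A_L\cap[1,H]$ divides $2^{\lfloor\log_2H\rfloor}5^J$, and every element of $A_R\cap[1,H]$ divides $3^{\lfloor\log_3H\rfloor}7^J$.
\qed

\runin{Proof of Lemma~\ref{lem:sieve}.}
Let $\Pi$ be the set of primes that divide $m_1m_2$, and let $\omega=|\Pi|$. For $p\in\Pi$, the two conditions forbid $\nu_p\le2$ residues of $o$ modulo $p$. Since $m_2$ is odd, they forbid only one residue if $p=2$. Hence $\nu_p/p\le2/3$ for all $p\in\Pi$.

Consider $g$ consecutive integers and a set $S\subseteq\Pi$. The integers that are forbidden modulo every $p\in S$ form $\prod_{p\in S}\nu_p$ residue classes modulo $\prod_{p\in S}p$. So their number among the $g$ integers differs from $g\prod_{p\in S}(\nu_p/p)$ by at most $\prod_{p\in S}\nu_p$. By inclusion--exclusion, the number of integers that are forbidden modulo no prime of $\Pi$ is at least
\[
g\prod_{p\in\Pi}\Bigl(1-\frac{\nu_p}{p}\Bigr)-\prod_{p\in\Pi}(1+\nu_p)\ \ge\ g\,3^{-\omega}-3^{\omega}.
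\]
This is positive if $g>9^\omega$. Let $N$ be the number of primes $p$ with $p^\eta<9$, and put $C_\eta=9^N$. Then $9^\omega\le C_\eta\prod_{p\in\Pi}p^\eta\le C_\eta(m_1m_2)^\eta$.
\qed

\end{document}
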